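# Electron flow in two-dimensional wires with an arbitrary collision integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity of a two-dimensional wire is derived from the Boltzmann equation, with an independent relaxation rate for every angular harmonic of the distribution function. An exact solution is given for any set of rates, any width, and any angle-dependent boundary specularity. Relaxation of even harmonics is shown never to raise the resistance, and relaxation of odd harmonics never to lower it. An explicit continued fraction determines the conductivity within proven bounds that do not depend on the rates or the width. For diffusive boundaries the conductivity lies between 5/6 and 8/5 times this fraction. For a boundary that becomes specular linearly at grazing incidence, the whole Knudsen–Gurzhi crossover is solved in closed form. Application to a Fermi liquid with long-lived odd harmonics gives the position and the height of the Knudsen maximum, both of which differ from those of the two-rate model by functions of $k_FW$.

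## I. Introduction

The flow of a dilute gas through a capillary is first hindered and then helped by collisions between its molecules [1]. Gurzhi predicted that electron-electron (e-e) collisions can likewise lower the resistance of a clean conductor [2]. De Jong and Molenkamp observed both the initial rise and the subsequent fall in (Al,Ga)As wires [3]. They explained the data by reducing the Boltzmann equation to an integral equation, which they solved numerically. That reduction depends on isotropic impurity scattering and on Callaway's collision term [4], in which all non-conserved harmonics decay at one rate. They left open how to treat realistic scattering terms over the complete transport regime.

The restriction matters in two dimensions. Head-on collisions relax only the even angular harmonics, and the odd ones live much longer [5,6]. Their rates grow as the fourth power of the harmonic number before they saturate [7,8]. The bulk response for such a spectrum is a known continued fraction [9]. In the "tomographic" regime it gives a conductivity that scales as $W^{5/3}$ with the width and linearly with the temperature [7,10].

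The boundaries are less well understood. Ledwith *et al.* [7], followed by Thuillier and Scaffidi [11], replace the kinetic boundary condition by a no-slip condition on the current. Ben-Shachar and Hofmann [12] treat diffusive boundaries by matched asymptotic expansions. Their theory requires $W\gg\sqrt{l_2l_3}$, where $l_m$ is the mean free path of harmonic $m$, so that the boundary layers do not overlap. Starkov and Trauzettel [13] approach from the ballistic side and work to first order in the e-e scattering. The range in between, which contains the Knudsen maximum, has been studied by qualitative arguments [6] and by numerical solution for chosen spectra [12,13]. We know of no formula with a controlled error that covers it.

In this paper we obtain such a formula, Eqs. (11)–(13), for arbitrary rates and widths. It follows from an exact solution of the boundary-value problem. We also find a closed-form solution for one family of boundaries, and use these results to locate the Knudsen maximum of a Fermi liquid.

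Our starting point is the parity form of the variational principle, which is standard in neutron transport [14]. Elimination of the even harmonics, and the resulting chain of odd harmonics, have been used for the bulk electron liquid in Refs. [7,11]. The new step is to represent the boundaries by resistors in that chain, with an error bounded uniformly in the rates.

Section II formulates the problem and Sec. III gives the general results. Section IV applies them to a Fermi liquid, and Sec. V concludes. The longer proofs are in Appendices A–C.

## II. Boltzmann equation

We consider a wire $0<y<W$ with a circular Fermi surface, in a weak field $E$ along its axis. The velocity makes an angle $\varphi$ with the axis. The deviation from equilibrium is $(-\partial f_0/\partial\varepsilon)\,eE\,h(y,\varphi)$, where

$$
\sin\varphi\,\partial_y h+\mathcal C h=\cos\varphi,\qquad \mathcal C e^{im\varphi}=\gamma_{|m|}e^{im\varphi}. \tag{1}
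$$

The rates $\gamma_m=1/l_m$ are inverse lengths and include all bulk scattering. The model of Ref. [3] is the case $\gamma_1=1/l_b$, $\gamma_{m\ge2}=1/l_b+1/l_{ee}$, with $l_b$ the impurity and $l_{ee}$ the e-e mean free path.

We assume only that the $\gamma_{m\ge 1}$ lie between two positive constants. No estimate below depends on these constants, and a clean wire is the limit $\gamma_1\to0$. The conductivity is $ne^2L/m^*v_F$, with the effective mean free path

$$
L=\int_0^W\frac{dy}{W}\int_0^{2\pi}\frac{d\varphi}{\pi}\,h\cos\varphi . \tag{2}
$$

At either boundary a fraction $p$ of the electrons, which may depend on $|\sin\varphi|$, is reflected specularly. The rest is scattered diffusely. The solution is odd under $\varphi\to\pi-\varphi$, so the diffusely scattered electrons carry no $h$ [3]. It therefore suffices to take $0<\varphi<\pi/2$.

We write $s=\sin\varphi$, $c=\cos\varphi$, and $\langle f,g\rangle=(4/\pi)\int_0^{\pi/2}fg\,d\varphi$. The functions $c_j=\cos(2j+1)\varphi$ with $j\ge0$ form an orthonormal basis, and so do $f_k=\sin2k\varphi$ with $k\ge1$. They are related by

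$$
2sf_k=c_{k-1}-c_k. \tag{3}
$$

Let $h(y,\pm\varphi)=u\pm v$, where $u$ contains the odd and $v$ the even harmonics. Define $Ac_j=\gamma_{2j+1}c_j$ and $Bf_k=\gamma_{2k}f_k$. Equation (1) becomes $sv'+Au=c$ and $su'+Bv=0$. The boundary conditions are $v=-zu$ at $y=0$ and $v=zu$ at $y=W$, with

$$z=(1-p)/(1+p).$$

Elimination of $v$ gives

$$
-Du''+Au=c,\qquad Du'=\pm szu\ \ \text{at } y=0,\,W. \tag{4}
$$

Here $D=sB^{-1}s$. For $u=\sum u_jc_j$, Eq. (3) shows that

$$
\langle u,Du\rangle=\sum_{k\ge1}\frac{(u_{k-1}-u_k)^2}{4\gamma_{2k}} . \tag{5}
$$

Equation (4) is the Euler equation of the maximum principle

$$
L=\max_u\{2\langle c,\bar u\rangle-Q[u]\},\qquad
Q=\overline{\langle u,Au\rangle}+\overline{\langle u',Du'\rangle}+\frac1W\sum_{y=0,W}\langle u,szu\rangle , \tag{6}
$$

where a bar denotes the average over $y$. The trial functions are those for which $u$ and $su'$ are square integrable. Their boundary term is finite, since $su(0)^2\le\int dy\,(su^2/W+2|u\,su'|)$. Thus $Q$ is a Hilbert norm on this space, and the maximizer exists and is unique.

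The maximizer is symmetric about $y=W/2$. For symmetric $u$ the boundary term equals $\langle u(0),R^{-1}u(0)\rangle$, with $R=W/(2sz)$.

## III. Theoretical results

A first consequence of Eqs. (5) and (6) is a parity rule. For every trial function, $Q$ increases with each odd rate and with $z$, and decreases with each even rate. Hence *$L$ is nonincreasing in every odd rate, and nondecreasing in every even rate and in $p$.*

Head-on collisions alone can therefore never produce a Knudsen effect, whatever their strength and whatever the impurity scattering. This was previously found to first order [13] and in simulations [15].

Let us now solve Eq. (4). For any function $w(\varphi)$ with $\langle w,Rw\rangle<\infty$,

$$-\langle u(0),R^{-1}u(0)\rangle\le\langle w,Rw\rangle-2\langle w,u(0)\rangle .$$

We insert this in Eq. (6) and expand $u=\bar u+\sum_{n\ge1}u^{(n)}\cos(2\pi ny/W)$. The Fourier components decouple. With the bulk Green function $G(q)=(A+q^2D)^{-1}$, the maximum is reached at

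$$
\bar u=A^{-1}(c-w),\qquad u^{(n)}=-2G(2\pi n/W)\,w . \tag{7}
$$

Its value is an upper bound on $L$. Now take $w=R^{-1}u(0)$, with $u$ the true solution. The inequality above is then an equality at $u$, and $u$ is stationary for the new concave functional. The bound is therefore attained:

$$
L=\min_w\Big\{\langle c-w,A^{-1}(c-w)\rangle+\langle w,Rw\rangle+2\sum_{n\ge1}\langle w,G(2\pi n/W)w\rangle\Big\}. \tag{8}
$$

Carrying out the minimization, we arrive at

$$
L=\langle c,(A+K^{-1})^{-1}c\rangle,\qquad K=\frac{W}{2sz}+2\sum_{n\ge1}G(2\pi n/W). \tag{9}
$$

This is exact for all rates and all $p(\varphi)$. The coordinate $y$ has been eliminated, and $G$ is the inverse of a tridiagonal matrix. The minimizer $w$ is the momentum loss to the boundaries, resolved in angle, and Eq. (7) gives the flow profile.

As a check, take $A=B=1/l_b$ and $p=0$. Then $1+K/l_b=X(1+\coth X)$ with $X=W/2l_bs$, and Eq. (9) reduces to the known size-effect formula, Eq. (B5) of Ref. [3].

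Equation (9) still contains an operator inverse. To obtain an explicit formula, we consider boundaries with

$$
1/z=b_0+b_1/s+b_2/s^2,\qquad b_\nu\ge0 . \tag{10}
$$

The three terms describe a constant specularity [16], a loss of specularity linear in the grazing angle [17], and a quadratic loss as in Soffer's model [18]. Define

$$
L_{\rm lad}=\cfrac{1}{\gamma_1+\cfrac{1}{r_1+\cfrac{1}{\gamma_3+\cfrac{1}{r_2+\cfrac1{\gamma_5+\cdots}}}}}\ , \tag{11}
$$

$$
r_k=\frac{W^2\gamma_{2k}}{3}+W\Big(b_0x_k+2b_1+\frac{4b_2}{x_k}\Big),\qquad x_k=\frac{8k}{\pi(4k^2-1)} . \tag{12}
$$

This is the input resistance of a ladder. Node $j$ represents harmonic $2j+1$ and is grounded through a conductance $\gamma_{2j+1}$. Nodes $k-1$ and $k$ are joined by $r_k$, which is a viscous and a boundary resistor in series.

Our central result, proved in Appendices A and B, is that **for every set of rates and every width**

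$$
C_-L_{\rm lad}\le L\le C_+L_{\rm lad}, \tag{13}
$$

with the following constants.

| Boundary | $(b_0,b_1,b_2)$ | $C_-$ | $C_+$ |
|---|---|---|---|
| constant $p<1$, including $p=0$ | $\big(\frac{1+p}{1-p},0,0\big)$ | $5/6$ | $8/5$ |
| $p=(1-\kappa s)/(1+\kappa s)$, $0<\kappa\le1$ | $(0,1/\kappa,0)$ | $5/6$ | $1$ |
| any boundary of the form (10) | as given | $4/\pi^2$ | $8/5$ |
| Soffer, $p=e^{-\alpha^2s^2}$ | $(1,0,2/\alpha^2)$ | $2/\pi^2$ | $8/5$ |

The rates need not be monotonic or smooth in $m$. Small-angle impurity scattering and a microscopically computed e-e spectrum can be inserted directly.

The proof of the upper bound gives more: only $b_0$ has to be multiplied by $8/5$, and the ladder may be cut open at any node. Cutting a clean, diffusive wire after node 1 gives

$$L\le \frac{W^2}{3l_2}+\frac{64W}{15\pi}+l_3 .$$

The right-hand side is the zero-field asymptotic result of Ben-Shachar and Hofmann [12]. It is thus a strict upper bound at every width.

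For scaling purposes the ladder can be simplified further. With $\Gamma_N=\gamma_1+\gamma_3+\dots+\gamma_{2N+1}$, we show in Appendix A that

$$
\tfrac14L_*\le L_{\rm lad}\le L_*,\qquad L_*=\inf_{N\ge0}\Big[\frac1{\Gamma_N}+\sum_{k=1}^Nr_k\Big]. \tag{14}
$$

Estimates of this type are familiar from the theory of Stieltjes strings [19]. The optimal $N$ counts the odd harmonics that take part in the flow.

We next turn to a case that can be solved in closed form. Let $\gamma_e$ be a lower bound on the even rates, and suppose that $z\ge\kappa s$. This includes every constant $p<1$, with $\kappa=z$. As operators,

$$sz\ge\kappa s^2\ge\kappa\gamma_eD .$$

Replacing $sz$ by $\kappa\gamma_eD$ in Eq. (6) can therefore only increase $L$.

After this replacement the boundary condition is $u'=\pm\kappa\gamma_eu$. It no longer involves the angle, so the problem separates in the functions $\cos[2\theta_n(y/W-\frac12)]$. Here $\theta_n$ are the positive roots of

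$$\theta\tan\theta=\beta\equiv\kappa\gamma_eW/2 .$$

The weight of each function in the expansion of a constant is its squared mean divided by its mean square. This gives

$$
L_\beta=\sum_{n\ge1}\frac{2\beta^2}{\theta_n^2(\theta_n^2+\beta^2+\beta)}\;\ell\Big(\frac{2\theta_n}{W}\Big), \tag{15}
$$

where $\ell$ is the bulk response [9]. By Eq. (5) it is itself a ladder, with series resistors $4\gamma_{2k}/q^2$:

$$
\ell(q)=\langle c,G(q)c\rangle=\cfrac1{\gamma_1+\cfrac{q^2/4}{\gamma_2+\cfrac{q^2/4}{\gamma_3+\cdots}}} . \tag{16}
$$

If $p=(1-\kappa s)/(1+\kappa s)$ and all even rates equal $\gamma_e$, the replacement changes nothing. Then **$L=L_\beta$ exactly, for every width and every odd spectrum.** In particular, the collision model of Ref. [3] is solved for this boundary by Eq. (15) with

$$1/\ell(q)=1/l_b+\tfrac12\big(\sqrt{\gamma_e^2+q^2}-\gamma_e\big),\qquad \gamma_e=1/l_b+1/l_{ee}.$$

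For a general boundary with $z\ge\kappa s$, a lower bound follows by restricting Eq. (6) to functions that vanish at $y=0,W$. This is the case $\beta=\infty$. Together with an estimate from Appendix C, we obtain for arbitrary rates

$$
L_\infty\le L\le L_\beta\le\Big(1+\frac{6}{\kappa\gamma_eW}\Big)L_\infty,\qquad
L_\infty=\frac8{\pi^2}\sum_{n\ \rm odd}\frac{\ell(n\pi/W)}{n^2}. \tag{17}
$$

The relative error of $L_\infty$ is at most of order $1/\gamma_eW$, however long the odd harmonics live. The boundary layers are allowed to overlap.

## IV. Knudsen and Gurzhi regimes of a Fermi liquid

We adopt the spectrum used in Ref. [13], which omits logarithmic factors. With $t=T/T_F\le1$,

$$
\gamma_{\rm even}=\gamma,\qquad \gamma_{m}=\gamma\min(1,t^2m^4)\quad(m\ge3\text{ odd}),\qquad \gamma W=at^2 . \tag{18}
$$

The parameter $a\gg1$ is of order $k_FW$. We first take $\gamma_1=0$.

We label the boundary by its behavior $z\propto s^\nu$ at grazing incidence. Thus $\nu=0,1,2$ for the constant, linear, and Soffer models. The sign $\asymp$ means equality within factors that depend only on $p$, $\kappa$, or $\alpha$.

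For $\nu=1,2$, Eqs. (13) and (14) give

$$
\frac LW\asymp\min_{N\ge1}\Big[\frac1{at^2N}+\frac1{at^4N^5}+at^2N+N^\nu\Big]. \tag{19}
$$

Pair each decreasing term with each increasing term, and let $N_{ij}$ minimize the pair $(i,j)$, where $i$ labels the decreasing term. The minimum in Eq. (19) is at least each of the four pair minima. Conversely, at $N=\max_i\min_jN_{ij}$ each term is bounded by one of them. Adding the four pair minima, we find for all $t\le1$

$$
\frac LW\asymp (at^2)^{-\nu/(1+\nu)}+(at^4)^{-\nu/(5+\nu)}+a^{2/3}t+at^2 . \tag{20}
$$

The last two terms are the known tomographic [7,10] and Poiseuille laws. The second term is a Knudsen regime governed by the slow odd harmonics. In it the resistivity rises as $T^{2/3}$ for the linear boundary and as $T^{8/7}$ for Soffer's.

The Knudsen maximum of the resistivity is the minimum of $L$. It lies where the second and third terms of Eq. (20) are comparable:

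$$
\frac{T_K}{T_F}\asymp a^{-(2+\nu)/(3+3\nu)} . \tag{21}
$$

For constant $p$ the minimum is only logarithmically deep, and a finer argument is needed. Appendix C shows that Eq. (21) also holds for $\nu=0$, and that

$$
L_{\min}=\frac{2W}{3\pi}\,\frac{1+p}{1-p}\,\ln a+O(W). \tag{22}
$$

The results are collected below. The last row follows from Eq. (14) with $\Gamma_N=N\gamma$.

| Model | $T_K/T_F$ | $W/l_2$ at $T_K$ | $L_{\min}/W$ |
|---|---|---|---|
| Eq. (18), constant $p$ | $a^{-2/3}$ | $a^{-1/3}$ | $\ln a$ |
| Eq. (18), linear | $a^{-1/2}$ | $1$ | $a^{1/6}$ |
| Eq. (18), Soffer | $a^{-4/9}$ | $a^{1/9}$ | $a^{2/9}$ |
| Callaway, any of these boundaries | $a^{-1/2}$ | $1$ | $1$ |

The rule $l_{ee}\simeq W$ for the Knudsen maximum [3] thus survives only for the linear boundary. Long-lived odd harmonics move the maximum to lower temperature for a constant specularity, and to higher temperature for Soffer's model. The latter shift agrees in direction with the numerical results of Ref. [13].

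The qualitative criterion $l_3\sim W$ proposed in that work does not hold at large $a$. At the maximum, $W/l_3\asymp a^{-(5+\nu)/(3+3\nu)}\ll1$.

Let us now add isotropic impurity scattering with $l_b\ge W$, for $\nu=1,2$. This adds $1/l_b$ to every rate. The extra series resistance $NW^2/3l_b$ is absorbed by the term $WN^\nu$. Moreover, $1/\Gamma_N$ becomes comparable to the smaller of its clean value and $l_b/(N+1)$.

Equation (14) then gives $L(0)\asymp W(l_b/W)^{\nu/(1+\nu)}$ at zero temperature. It also shows that $\min_TL$ is comparable to the smaller of $L(0)$ and the clean $L_{\min}$. For the resistivity $\rho$ this means

$$
\frac{\rho_{\max}}{\rho(T=0)}\asymp1+\Big(\frac{l_b}{a^{1/3}W}\Big)^{\nu/(1+\nu)} . \tag{23}
$$

A large Knudsen effect requires $l_b\gg(k_FW)^{1/3}W$, whereas $l_b\gg W$ suffices in the Callaway model.

Finally, Eq. (17) fixes the coefficient of the tomographic law. Consider a clean wire with $z\ge\kappa s$, in the limit $l_2\ll W\ll\sqrt{l_2l_3}$. Appendix C gives

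$$
\frac{L}{Wa^{2/3}t}\to\frac{16\,\Gamma(1/6)}{6^{2/3}\,\pi^{11/3}\,\Gamma(5/6)}\sum_{n\ \rm odd}n^{-11/3}\approx0.367 . \tag{24}
$$

The no-slip construction of Ref. [7] gives instead $2\sum_{n\ge1}\ell(2\pi n/W)$. This is Eq. (8) with the trial function $w=c$ and the boundary term omitted. It has the correct exponents, but is too large by the factor $2^{-2/3}\pi^2\zeta(5/3)\big/\big(8\sum_{n\,\rm odd}n^{-11/3}\big)\approx1.6$.

## V. Discussion and conclusions

We have extended the solution of the wire problem from two relaxation rates to an arbitrary spectrum, over the complete transport regime. The parity rule assigns the Knudsen effect to the odd harmonics and the Gurzhi effect to the even ones. The ladder (11) describes their competition, with bounds that hold uniformly from the ballistic to the Ohmic limit.

The results have different precision. Equation (9) is exact for every boundary, but requires an operator inversion. Equation (15) is exact and explicit, but only for the linear boundary with equal even rates. For other cases the explicit formulas are accurate within the bounds (13) and (17).

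We have assumed linear response, zero magnetic field, and one rate per harmonic on a circular Fermi surface. The laws of Sec. IV involve small powers of $a$, so for a given sample the ladder itself should be used. The semiclassical description also requires $N\ll k_FW$. This holds at the Knudsen maximum, where $N\asymp a^{1/(3+3\nu)}$, but fails at the lowest temperatures in a perfectly clean wire.

A natural experimental test is to compare $T_K$ and $\rho_{\max}$ in gate-defined and etched wires of several widths.

## Appendix A

We prove Eqs. (13) and (14). The ladders that are cut open or short-circuited at a finite node are the convergents of Eq. (11). Both sequences tend to $L_{\rm lad}$ by the Seidel–Stern theorem, which states that a continued fraction with unit numerators and positive denominators converges if the sum of the denominators diverges [20]. It is therefore enough to treat finite ladders.

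Inject a current $I_0=1$ at node 0. Let $I_k$ be the current through $r_k$, and let $U_j$ be the node potentials. The current to ground is $i_j=I_j-I_{j+1}=\gamma_{2j+1}U_j\ge0$. The input resistance equals the dissipated power,

$$
U_0=\sum_j i_j^2/\gamma_{2j+1}+\sum_kr_kI_k^2 . \tag{A1}
$$

Any other current distribution dissipates more (Thomson's principle).

We need three facts, which are proved in Appendix B. For a finite sum $\Phi=\sum\eta_kf_k$,

$$
\langle\Phi,\Phi/s\rangle\le2\sum\eta_k^2/x_k, \tag{A2}
$$

$$
\langle\Phi,s\Phi\rangle\le\tfrac45\sum x_k\eta_k^2\qquad\text{if }\eta_1\ge\eta_2\ge\dots\ge0 . \tag{A3}
$$

Furthermore, there are functions $F_k=\sum_{j<k}F_{kj}c_j$ with $F_{k0}=1$ and $0\le F_{kj}\le1$, such that

$$
\langle F_k,s^3F_l\rangle=\tfrac18x_k\tau_k\delta_{kl},\qquad\tau_k<\pi^2/4 . \tag{A4}
$$

*Upper bound.* Take the currents of an open ladder, and put $\Phi=\sum_{k\ge1} I_kf_k$. In Eq. (8) we use

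$$w=c-\sum_j i_jc_j=2s\Phi ,$$

where the second form follows from Eq. (3). The first term of Eq. (8) is then $\sum i_j^2/\gamma_{2j+1}$.

For the last term, note that

$$\langle w,G(q)w\rangle=\max_g\{4\langle\Phi,sg\rangle-\langle g,Ag\rangle-q^2\langle sg,B^{-1}sg\rangle\}\le4\langle\Phi,B\Phi\rangle/q^2 .$$

The sum over $n$ is therefore at most $\frac13W^2\sum\gamma_{2k}I_k^2$.

By Eqs. (A2) and (A3), the boundary term obeys

$$\langle w,Rw\rangle=2W\langle\Phi,(b_0s+b_1+b_2/s)\Phi\rangle\le W\sum_k\big(\tfrac85b_0x_k+2b_1+4b_2/x_k\big)I_k^2 .$$

Comparison with Eq. (A1) gives $C_+=8/5$, and $C_+=1$ if $b_0=0$.

*Lower bound.* Take the currents of a short-circuited ladder, for which $U_j=\sum_{k>j}r_kI_k$. Let $d_k=\sum_{j<k}c_j=f_k/2s$. In Eq. (6) we use

$$u=\psi_0+\psi_1+\psi_2+6\frac yW\Big(1-\frac yW\Big)\psi_v ,$$

with

$$
\psi_0=Wb_0\sum x_kI_kd_k,\qquad \psi_1=2Wb_1\sum I_kd_k,
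$$

$$
\psi_2=4Wb_2\sum I_kF_k/x_k,\qquad \psi_v=\tfrac13W^2\sum\gamma_{2k}I_kd_k .
$$

Then $\langle c,\bar u\rangle=U_0$, and the $j$th components of $\bar u$ and of $\psi_v$ lie between $0$ and $U_j$. The parabola has mean $1$, variance $1/5$, and mean square slope $12/W^2$. Hence

$$\overline{\langle u,Au\rangle}\le\tfrac65\sum\gamma_{2j+1}U_j^2,\qquad\overline{\langle u',Du'\rangle}=\tfrac13W^2\sum\gamma_{2k}I_k^2 .$$

For the boundary term write $R=\sum_\nu R_\nu$, with $R_\nu=Wb_\nu/2s^{1+\nu}$. At each angle, Cauchy's inequality gives $(\sum\psi_\nu)^2/R\le\sum\psi_\nu^2/R_\nu$, where terms with $b_\nu=0$ are omitted. We apply Eq. (A2) to $\nu=0$, orthonormality to $\nu=1$, and Eq. (A4) to $\nu=2$:

$$\langle u(0),R^{-1}u(0)\rangle\le W\sum_k\big(b_0x_k+2b_1+4\tau_kb_2/x_k\big)I_k^2 .$$

Thus $Q[u]\le\Lambda U_0$, with $\Lambda=6/5$ if $b_2=0$ and $\Lambda=\pi^2/4$ otherwise. The trial function $u/\Lambda$ yields $L\ge U_0/\Lambda$, which proves the first three rows of the table.

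If $b_2=0$, we may instead take the currents of the ladder whose odd rates are multiplied by $6/5$. Then $Q[u]\le U_0$, so that $L$ is at least the input resistance of that ladder. This form is used in Appendix C.

For Soffer's model $1/z=\coth X$ with $X=\alpha^2s^2/2$, and

$$\tfrac12(1+1/X)\le\coth X\le1+1/X .$$

Therefore $Q$ lies between one and two times its value for $(b_0,b_1,b_2)=(1,0,2/\alpha^2)$. This gives the last row.

To prove the upper bound in Eq. (14), use the trial currents $i_j=\gamma_{2j+1}/\Gamma_N$ for $j\le N$. For the lower bound, let $N$ be the last index with $I_N\ge\frac12$. Then $\sum_{j\le N}i_j>\frac12$. By Cauchy's inequality the power (A1) is at least $\frac14(1/\Gamma_N+\sum_{k\le N}r_k)$.

## Appendix B

Equation (A2) is a discrete analogue of Kato's inequality, and we prove it by Schur's test. The matrix

$$M_{kl}=\langle f_k/s,f_l\rangle=\frac4\pi\sum_{n=|k-l|+1}^{k+l}\frac1{2n-1}$$

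is symmetric and has positive entries. Direct integration gives $x_l=\langle f_l,c\rangle$. By Parseval's identity,

$$\sum_lM_{kl}x_l=\langle f_k/s,c\rangle=2\langle d_k,c\rangle=2 .$$

Now multiply $2\eta_k\eta_l\le\eta_k^2x_l/x_k+\eta_l^2x_k/x_l$ by $M_{kl}$ and sum over $k,l$. This gives Eq. (A2).

For Eq. (A3), write $\Phi=\sum_i(\eta_i-\eta_{i+1})S_i$, with $S_i=\sum_{k\le i}f_k=(c_0-c_i)/2s$. The coefficients are nonnegative. It therefore suffices to show that

$$\langle S_i,sS_j\rangle\le\tfrac45\sum_{k\le i}x_k\qquad\text{for } i\le j .$$

Let $H_n=\sum_{k=1}^n1/(2k-1)$ and $Y_i=H_i+H_{i+1}-1$, so that $\sum_{k\le i}x_k=2Y_i/\pi$. From $\int_0^{\pi/2}d\varphi\,(1-\cos2n\varphi)/s=2H_n$ we obtain $\pi\langle S_i,sS_j\rangle=Y_i+E_{ij}$, where

$$E_{ij}=H_j+H_{j+1}-H_{j-i}-H_{i+j+1}=\sum_{n=1}^i\frac{4n}{(2j+1)^2-4n^2}.$$

This decreases with $j$, so we only need $E_{ii}\le\frac35Y_i$. That condition is equivalent to

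$$2(H_i+H_{i+1})+3\le5H_{2i+1}.$$

Equality holds at $i=1$. From $i-1$ to $i$ the left side grows by $8i/(4i^2-1)$, and the right side by $40i/(16i^2-1)$, which is at least as large. This proves Eq. (A3).

For Eq. (A4) we use the Gegenbauer polynomials $C_n^{(3/2)}$ [21]. They are orthogonal on $[-1,1]$ with weight $1-x^2$ and have squared norm $(n+1)(n+2)/(n+\frac32)$. With $g_j=4^{-j}\binom{2j}j$ and $\hat g_j=(2j+1)g_j$, their Fourier expansion is

$$C_{2k-1}^{(3/2)}(\cos\varphi)=2\sum_{j<k}\hat g_{k-1-j}\,\hat g_{k+j}\,c_j .$$

The ratio $\hat g_j/\hat g_{j-1}=1+1/2j$ decreases with $j$, and hence so do the Fourier coefficients. We define $F_k$ by dividing by the first coefficient, $2\hat g_{k-1}\hat g_k=4k(2k+1)g_k^2$. Orthogonality and the norm then give Eq. (A4), with

$$\tau_k=\frac{2k-1}{2k^2(4k+1)g_k^4},\qquad\frac{\tau_{k+1}}{\tau_k}=1+\frac{16k^3+32k^2+24k+5}{(2k-1)(2k+1)^3(4k+5)} .$$

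Since $\pi kg_k^2\to1$, the sequence $\tau_k$ increases to $\pi^2/4$.

## Appendix C

We first prove the last inequality in Eq. (17). The spectral theorem for $A^{-1/2}DA^{-1/2}$ gives $\ell(q)=\int d\mu(\lambda)/(1+\lambda q^2)$, with a positive measure $\mu$.

For a single $\lambda$, the sum (15) is the mean of the solution of $-\lambda\psi''+\psi=1$ with $\psi'=\pm\kappa\gamma_e\psi$ at the boundaries. With $X=W/2\sqrt\lambda$, this mean is

$$1-\frac1{X\coth X+X^2/\beta}.$$

It exceeds its $\beta=\infty$ value by at most $\tanh^2X/\beta$. By concavity of $\tanh$, that value obeys

$$1-\frac{\tanh X}X=\frac1X\int_0^X\tanh^2\xi\,d\xi\ge\tfrac13\tanh^2X .$$

Integration over $\mu$ gives $L_\beta\le(1+3/\beta)L_\infty$.

Next we prove Eq. (22), together with Eq. (21) for $\nu=0$. Put $\delta=at^2$. By Appendix A, $L$ is at least the power dissipated in the ladder with odd rates multiplied by $6/5$. We divide this power into two parts.

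The first part consists of the boundary resistors and half of the losses to ground. Let $P^2=\sum i_j^2$, so that $1-I_k\le P\sqrt k$. We use $\gamma_m\le\gamma$, $x_k\ge2/\pi k$, and $I_k^2\ge1-2(1-I_k)$ for $k\le1/\delta$. This part is then at least

$$\frac{2W}{\pi z}\Big(\ln\frac1\delta-\frac{4P}{\sqrt\delta}\Big)+\frac{5WP^2}{12\,\delta}\ge\frac{2W}{\pi z}\ln\frac1\delta-O(W).$$

The second part consists of the viscous resistors and the other half of the losses to ground. By the argument for Eq. (14), it is at least a constant times $W\min_N[1/(at^4N^5)+at^2N]\ge Wa^{2/3}t$. With $\vartheta=a^{2/3}t$, we therefore have for all $t\le1$

$$
\frac LW\ge\frac{2}{3\pi z}\ln a-\frac4{\pi z}\ln\vartheta+C_1\vartheta-C_2 , \tag{C1}
$$

where $C_1$ and $C_2$ are positive and independent of $a$ and $t$.

For a matching upper bound, take $\vartheta=1$ and $N=\lceil a^{1/3}\rceil$. In Eq. (8) use the currents $i_j=1/N$ for $N\le j<2N$, so that

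$$w=c-\frac{\sin4N\varphi-\sin2N\varphi}{2Ns}.$$

These harmonics all have $\gamma_m=\gamma$. The first and last terms of Eq. (8) are thus at most $1/N\gamma$ and $\frac23N\gamma W^2$, both of which are $O(W)$.

Furthermore, $|w|\le8N^2\varphi^2$ for $\varphi<1/N$, and $|w|\le1+1/Ns$ elsewhere. Hence $\langle w,Rw\rangle\le(2W/\pi z)\ln N+O(W)$. Together with Eq. (C1) this proves Eq. (22). It also confines the minimizing $\vartheta$ to a fixed compact subinterval of $(0,\infty)$.

Finally, we derive Eq. (24). For the spectrum (18),

$$\frac1{\ell(q)}=\min_{U_0=1}\Big[\sum_j\gamma_{2j+1}U_j^2+\frac{q^2}{4\gamma}\sum_k(U_{k-1}-U_k)^2\Big].$$

Put $M=(q/\gamma t)^{1/3}$ and $\xi=2j/M$. At fixed $qW$, the limit in question means $M\to\infty$ and $t^2M^4\to0$, so the saturation of the odd rates recedes to $\xi=\infty$. The bracket is $q^2/2\gamma M$ times a Riemann sum for $\int_0^\infty(U'^2+\xi^4U^2)\,d\xi$.

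The discrete minimum converges to the continuum minimum $E_0$. Sampling smooth, compactly supported functions gives the upper limit. For the lower limit, the linear interpolations of the minimizers have bounded $\int U'^2$. A subsequence therefore converges uniformly on bounded intervals, and lower semicontinuity applies.

The continuum minimizer is proportional to $\sqrt\xi\,K_{1/6}(\xi^3/3)$, which gives

$$E_0=-\frac{U'(0)}{U(0)}=\frac{6^{2/3}\,\Gamma(5/6)}{\Gamma(1/6)},\qquad \ell(q)\simeq\frac{2}{E_0}\,\gamma^{2/3}t^{-1/3}q^{-5/3}.$$

Since $\ell(n\pi/W)\le\ell(\pi/W)$, the limit may be taken term by term in $L_\infty$. Equation (17) with $\gamma W\to\infty$ then yields Eq. (24).

## References

1. M. Knudsen, Ann. Phys. (Leipzig) **28**, 75 (1909).
2. R. N. Gurzhi, Sov. Phys. JETP **17**, 521 (1963).
3. M. J. M. de Jong and L. W. Molenkamp, Phys. Rev. B **51**, 13389 (1995); cond-mat/9411067.
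4. J. Callaway, Phys. Rev. **113**, 1046 (1959).
5. B. Laikhtman, Phys. Rev. B **45**, 1259 (1992).
6. R. N. Gurzhi, A. N. Kalinenko, and A. I. Kopeliovich, Phys. Rev. Lett. **74**, 3872 (1995).
7. P. Ledwith, H. Guo, A. Shytov, and L. Levitov, Phys. Rev. Lett. **123**, 116601 (2019).
8. E. Nilsson, U. Gran, and J. Hofmann, Phys. Rev. X **15**, 041007 (2025).
9. K. G. Nazaryan and L. Levitov, Phys. Rev. B **110**, 045147 (2024).
10. S. Kryhin, Q. Hong, and L. Levitov, Phys. Rev. B **111**, L081403 (2025).
11. D. Thuillier and T. Scaffidi, arXiv:2603.15737.
12. N. Ben-Shachar and J. Hofmann, arXiv:2503.14431; arXiv:2503.14461.
13. G. A. Starkov and B. Trauzettel, Phys. Rev. B **113**, L041406 (2026).
14. V. S. Vladimirov, Trudy Mat. Inst. Steklov **61** (1961); J. A. Davis, Nucl. Sci. Eng. **31**, 127 (1968); A. J. Buslik, *ibid.* **35**, 303 (1969).
15. J. Estrada-Álvarez, E. Díaz, and F. Domínguez-Adame, Phys. Rev. Lett. **135**, 206301 (2025).
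16. K. Fuchs, Proc. Cambridge Philos. Soc. **34**, 100 (1938).
17. L. A. Fal'kovskii, Sov. Phys. JETP **31**, 981 (1970).
18. S. B. Soffer, J. Appl. Phys. **38**, 1710 (1967).
19. I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974).
20. H. S. Wall, *Analytic Theory of Continued Fractions* (Van Nostrand, New York, 1948).
21. G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, Providence, 1975), Secs. 4.7 and 4.9.
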